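# A short proof of Rosenthal's $c_0$-theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rosenthal proved that every non-trivial weak-Cauchy sequence in a real or complex Banach space has either a strongly summing subsequence or a convex block basis equivalent to the summing basis. We give a short self-contained proof. A diagonal argument shows that, if there is no strongly summing subsequence, then the real part of the weak\* limit is the difference of the support functions of two bounded sets. Hahn–Banach separation then produces the summing basis. The proof uses no ordinals, no theory of semicontinuous functions and no Ramsey theorem.

## 1. Introduction

Let $X$ be a real or complex Banach space. A weak-Cauchy sequence $(x_n)$ in $X$ is *non-trivial* if it does not converge weakly. Such a sequence is bounded, and its weak\* limit
$$G(f)=\lim_n f(x_n)\qquad(f\in X^*)$$
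belongs to $X^{**}\setminus X$.

A weak-Cauchy basic sequence $(b_j)$ is *strongly summing* if $\sum c_j$ converges whenever $\sup_n\|\sum_{j\le n}c_jb_j\|<\infty$. A *convex block basis* of $(x_n)$ is a sequence of non-zero vectors $z_k\in\operatorname{co}\{x_j:p_{k-1}<j\le p_k\}$, where $0\le p_0<p_1<\cdots$. It is *equivalent to the summing basis* if $\|\sum_{k\le n}a_kz_k\|$ lies between two fixed positive multiples of $\max_{m\le n}|\sum_{k\le m}a_k|$, for all $n$ and all scalars $a_k$.

The *support function* of a non-empty bounded set $A\subset X$ is
$$h_A(f)=\sup_{a\in A}\operatorname{Re}f(a)\qquad(f\in X^*).$$

**Theorem.** *Let $(x_n)$ be a non-trivial weak-Cauchy sequence in $X$ with weak\* limit $G$. The following are equivalent.*

**(a)** *$(x_n)$ has no strongly summing subsequence.*

**(b)** *There are non-empty bounded sets $A_0,A_1\subset X$ with $h_{A_1}-h_{A_0}=\operatorname{Re}G$.*

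**(c)** *$(x_n)$ has a convex block basis equivalent to the summing basis.*

The implication (a)⇒(c) is Rosenthal's $c_0$-theorem [R1, Theorem 1.1]. Its converse is his observation that the two alternatives are mutually exclusive.

### Previous work

Rosenthal's proof [R1], outlined in [R2], regards $G$ as a function on the dual ball. If this function is a difference of bounded semicontinuous functions, then (c) follows from work of Bessaga and Pełczyński [BP] and of Haydon, Odell and Rosenthal [HOR].

The difficulty is to find a strongly summing subsequence in the remaining case. Rosenthal first characterizes such differences by transfinite oscillations, building on Kechris and Louveau [KL]. He then shows, by transfinite induction, that a large oscillation is witnessed along all subsequences of a suitable subsequence. A further diagonalization, based on a study of difference sequences, finishes the proof.

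Argyros and Kanellopoulos [AK] developed the transfinite method into an ordinal-index refinement; see also the survey [AGR]. Argyros and Gasparis [AG] obtained a strengthening that uses Rosenthal's theorem as an input. To my knowledge, the previous proofs of the theorem all rely on transfinite oscillations.

### What is new

The contribution is the proof, and chiefly the direct argument for (a)⇒(b) in Section 3. It replaces all the transfinite machinery. We take $A_0$ and $A_1$ to consist of partial sums of series that witness the failure of strong summability, stopped when the coefficients add up to $0$ or to $1$. A diagonal argument lets us continue such a partial sum along any subsequence we like. Along a sufficiently thin subsequence, a given functional can hardly distinguish $x_j$ from $G$. For that functional, passing from $A_0$ to $A_1$ amounts to adding $G$, and passing back amounts to subtracting $G$. This gives (b).

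Section 2 is a standard preliminary. The implication (b)⇒(c) could be deduced from [HOR], but we prove it directly in Section 4. We use only textbook facts: uniform boundedness, Hahn–Banach separation, and the characterization of basic sequences by uniformly bounded partial sum projections.

## 2. Passing to a basic subsequence

The following lemma is known ([HOR], [R1, Proposition 2.2]). We prove it by Mazur's selection method.

**Lemma.** *There are a subsequence $(b_j)$ of $(x_n)$ and a constant $K$ such that, for all $k\le n$ and all scalars $c_j$,*
$$\Big\|\sum_{j\le k}c_jb_j\Big\|+\Big|\sum_{j\le k}c_j\Big|\le K\Big\|\sum_{j\le n}c_jb_j\Big\|.\tag{1}$$
*In particular, $(b_j)$ is basic.*

*Proof.* Let $d=\operatorname{dist}(G,X)>0$. If $E\subset X^{**}$ is a finite-dimensional subspace and $0<\theta<1$, then for all large $n$,
$$\|e+\lambda(x_n-G)\|\ge\theta\|e\|\qquad\text{for all }e\in E\text{ and all scalars }\lambda.$$
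Otherwise, for infinitely many $n$ there are unit vectors $e_n\in E$ and scalars $\lambda_n$ with $\|e_n+\lambda_n(x_n-G)\|<\theta$. Then $|\lambda_n|\le 2/d$. So a subsequence of the vectors $e_n+\lambda_n(x_n-G)$ converges weak\* to a unit vector of $E$, which is impossible.

Fix $\theta_k\in(0,1)$ with $\prod\theta_k\ge\frac12$. Choose the terms $b_k$ successively, using the above with $\theta=\theta_k$ and $E=\operatorname{span}\{G,b_1,\dots,b_{k-1}\}$. Given $x=\sum_{j\le n}c_jb_j$, put
$$r_k=\sum_{k<j\le n}c_j,\qquad v_k=\sum_{j\le k}c_jb_j+r_kG\qquad(0\le k\le n).$$
Since $v_k=v_{k-1}+c_k(b_k-G)$, we have $\|v_k\|\ge\theta_k\|v_{k-1}\|$. As $v_n=x$, it follows that $d|r_k|\le\|v_k\|\le2\|x\|$. The two sums on the left of (1) are $v_k-r_kG$ and $r_0-r_k$, so (1) holds with $K=2+(2\|G\|+4)/d$. ∎

Passing to a subsequence preserves (a) and leaves $G$ unchanged. Also, a convex block basis of a subsequence is one of the original sequence. **In Sections 3 and 4 we may therefore assume that $(x_j)$ itself satisfies (1).**

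## 3. Proof that (a) implies (b)

For a scalar sequence $c=(c_j)_{j\ge1}$, write
$$S_n(c)=\sum_{j\le n}c_jx_j,\qquad s_n(c)=\sum_{j\le n}c_j.$$
We say that $c$ is *supported in* $M\subset\mathbb N$ if $c_j=0$ for $j\notin M$. Let $\Lambda$ denote the integers in the real case and the Gaussian integers in the complex case.

For $C\in\mathbb N$, call $c$ a *$C$-zigzag* if

- $\|S_n(c)\|\le C$ and $c_n\in2^{-n}\Lambda$ for all $n$, and
- $s_n(c)$ takes each of the values $0$ and $1$ infinitely often.

By (1), a $C$-zigzag satisfies $|s_n(c)|\le KC$, and hence
$$|c_n|\le2KC\qquad\text{for all }n.\tag{2}$$
Moreover, for each $i\in\{0,1\}$,
$$\text{there are arbitrarily large }m\text{ with }s_m(c)=i\text{ and }c_m\ne0,\tag{3}$$
namely those with $s_{m-1}(c)\ne i=s_m(c)$.

### Step 1. Zigzags exist

*If (a) holds, then every infinite set $N\subset\mathbb N$ supports a $C$-zigzag for some $C$.*

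Write $N=\{n_1<n_2<\cdots\}$. The sequence $(x_{n_k})$ is basic and weak-Cauchy, but not strongly summing. So there is a divergent scalar sequence $(t_k)_{k\ge1}$ such that, with $t_0=0$,
$$\sup_m\Big\|\sum_{k=1}^m(t_k-t_{k-1})x_{n_k}\Big\|<\infty.\tag{4}$$
By (1), $(t_k)$ is bounded, so it has two distinct cluster points $\alpha$ and $\beta$.

The sequences $(t_k)_{k\ge1}$ satisfying (4), always with $t_0=0$, form a vector space. This space contains the constant sequences and the absolutely summable ones. Replacing $t_k$ by $(t_k-\alpha)/(\beta-\alpha)$ for $k\ge1$, we may thus assume that $0$ and $1$ are cluster points.

Choose disjoint infinite sets $I_0,I_1\subset\mathbb N$ with $\sum_{k\in I_i}|t_k-i|<\infty$ for $i=0,1$. Replace $t_k$ by $i$ for $k\in I_i$, and by a nearest point of $2^{-k}\Lambda$ for every other $k$. This change is absolutely summable, so (4) still holds. Now set
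$$c_{n_k}=t_k-t_{k-1}\in2^{-k}\Lambda\subset2^{-n_k}\Lambda,$$
and $c_j=0$ for $j\notin N$. Then $c$ is a $C$-zigzag for large $C$.

### Step 2. Zigzags can be rerouted

*There is an infinite set $N\subset\mathbb N$ with the following property. Let $c$ be a $C$-zigzag supported in $N$, let $n\in N$ with $n\ge C$, and let $L\subset N$ be infinite. Then some $C$-zigzag $c'$ agrees with $c$ on $[1,n]$ and is supported in $[1,n]\cup L$.*

The argument is modelled on the elementary "deciding" step in the proofs of Nash-Williams [NW] and Galvin and Prikry [GP]. For $M\subset\mathbb N$, let
$$P_n(M)=\{(C,c_1,\dots,c_n):\ C\le n,\ \ c\text{ is a }C\text{-zigzag supported in }[1,n]\cup M\}.$$
This set increases with $M$. It is **finite**, by (2) and because $c_j\in2^{-j}\Lambda$.

Let $M_0=\mathbb N$. Given $M_{k-1}$, put $n_k=\min M_{k-1}$. Among the infinite subsets of $M_{k-1}\setminus\{n_k\}$, choose $M_k$ so that $P_{n_k}(M_k)$ has the fewest elements. Then $P_{n_k}(M)=P_{n_k}(M_k)$ for every infinite $M\subset M_k$.

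Let $N=\{n_1<n_2<\cdots\}$. If $L\subset N$ is infinite, then $L\setminus[1,n_k]$ is an infinite subset of $M_k$, so
$$P_{n_k}(L)=P_{n_k}(L\setminus[1,n_k])=P_{n_k}(M_k).$$
This applies in particular to $L=N$. Thus $P_n(L)=P_n(N)$ for every $n\in N$ and every infinite $L\subset N$, which is the required property.

### Step 3. The two sets

Take $N$ from Step 2. By Step 1, fix $C$ such that $N$ supports a $C$-zigzag. For $i=0,1$, let
$$A_i=\{S_n(c):\ c\text{ is a }C\text{-zigzag supported in }N,\ \ n\in N,\ \ n\ge C,\ \ s_n(c)=i\}.$$
These sets lie in the ball of radius $C$, and they are non-empty by (3).

Fix $f\in X^*$ and $\varepsilon>0$. Choose an infinite $L\subset N$ with
$$\sum_{j\in L}|f(x_j)-G(f)|<\varepsilon.$$
Let $a=S_n(c)\in A_i$, with $c$ and $n$ as in the definition of $A_i$. Let $c'$ be the $C$-zigzag given by Step 2; it is again supported in $N$. By (3), there is $m>n$ with $m\in N$ and $s_m(c')=1-i$. Then $a'=S_m(c')$ belongs to $A_{1-i}$.

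The coefficients $c'_j$ with $n<j\le m$ vanish off $L$ and add up to $1-2i$. Hence, by (2),
$$|f(a')-f(a)-(1-2i)G(f)|=\Big|\sum_{n<j\le m}c'_j\big(f(x_j)-G(f)\big)\Big|\le2KC\varepsilon.$$
Since $a\in A_i$ and $\varepsilon>0$ were arbitrary,
$$h_{A_{1-i}}(f)\ge h_{A_i}(f)+(1-2i)\operatorname{Re}G(f)\qquad(i=0,1).\tag{5}$$
Together, these two inequalities say that $h_{A_1}-h_{A_0}=\operatorname{Re}G$. ∎

## 4. Proof that (b) implies (c)

Let $U_i=\operatorname{co}A_i+\{x\in X:\|x\|<1\}$. These sets are bounded, open and convex. Since $h_{U_i}(f)=h_{A_i}(f)+\|f\|$, we still have $h_{U_1}-h_{U_0}=\operatorname{Re}G$.

Call a non-empty bounded open convex set $V\subset X$ *large* if $h_V(f)>\operatorname{Re}G(f)$ for every $f\ne0$. A non-zero real functional does not attain its supremum on an open set. So for $f\ne0$,
$$\begin{aligned}
h_{U_1-w}(f)&>h_{U_1}(f)-h_{U_0}(f)=\operatorname{Re}G(f)&&\text{if }w\in U_0,\\
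h_{w-U_0}(f)&>h_{U_0}(-f)-h_{U_1}(-f)=\operatorname{Re}G(f)&&\text{if }w\in U_1.
\end{aligned}$$
Thus $U_1-w$ is large for $w\in U_0$, and $w-U_0$ is large for $w\in U_1$.

**Claim.** *For every $p$, any finitely many large sets $V_1,\dots,V_q$ have a common point in $W=\operatorname{co}\{x_j:j>p\}$.*

Otherwise the open convex set $V_1\times\dots\times V_q\subset X^q$ misses the convex set $\{(z,\dots,z):z\in W\}$. By Hahn–Banach separation, there are $f_1,\dots,f_q\in X^*$, not all zero, with
$$\sum_{r=1}^q h_{V_r}(f_r)\le\sum_{r=1}^q\operatorname{Re}f_r(x_j)\qquad\text{for all }j>p.$$
Letting $j\to\infty$ gives $\sum_r h_{V_r}(f_r)\le\sum_r\operatorname{Re}G(f_r)$. This contradicts largeness and proves the Claim.

Fix $u\in U_0$. We choose successive convex blocks $z_1,z_2,\dots$ of $(x_j)$ so that, for every $n\ge0$,
$$u+\sum_{k=1}^n(t_k-t_{k-1})z_k\in U_{t_n}\qquad\text{whenever }t_0=0\text{ and }t_1,\dots,t_n\in\{0,1\}.\tag{6}$$
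This holds for $n=0$. Suppose it holds for $n$, and let $w$ run through the finitely many vectors on the left of (6). The case $t_{n+1}=t_n$ imposes no condition on $z_{n+1}$. The other case requires $z_{n+1}\in U_1-w$ if $t_n=0$, and $z_{n+1}\in w-U_0$ if $t_n=1$. All these sets are large, so the Claim supplies a suitable convex block $z_{n+1}$ beyond the previous ones.

Let $R=\operatorname{diam}(U_0\cup U_1)$. By (6), the linear map
$$T(t_1,\dots,t_n)=\sum_{k=1}^n(t_k-t_{k-1})z_k\qquad(t_0=0)$$
satisfies $\|Tt\|\le R$ on $\{0,1\}^n$, and hence on $[0,1]^n$ by convexity. Splitting the real and imaginary parts of $t$ into positive and negative parts gives $\|Tt\|\le4R\max_k|t_k|$ for all $t$. Taking $t_m=\sum_{k\le m}a_k$, we obtain the upper estimate in
$$\frac1K\max_{m\le n}\Big|\sum_{k\le m}a_k\Big|\ \le\ \Big\|\sum_{k\le n}a_kz_k\Big\|\ \le\ 4R\max_{m\le n}\Big|\sum_{k\le m}a_k\Big|.$$
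The lower estimate follows from (1). Indeed, when $\sum_{k\le n}a_kz_k$ is expanded in the $x_j$, the coefficients up to the end of the $m$-th block add up to $\sum_{k\le m}a_k$. So $(z_k)$ is equivalent to the summing basis. ∎

This completes the proof of Rosenthal's $c_0$-theorem.

## 5. The converse implications

These are needed only to show that the two alternatives exclude each other.

**(c)⇒(b).** Let $(z_k)$ be as in (c). Let $A_i$ consist of all sums $\sum_{k=1}^n(t_k-t_{k-1})z_k$ with $n\ge1$, $t_0=0$, $t_1,\dots,t_n\in\{0,1\}$ and $t_n=i$. Both sets are non-empty and bounded. If $a\in A_i$, then $a+(1-2i)z_m\in A_{1-i}$ for all large $m$. Since $z_m\to G$ weak\*, this gives (5), and hence (b).

**(b)⇒(a).** Let $(b_j)$ be any basic subsequence of $(x_n)$. It has the same weak\* limit $G$, so by (b)⇒(c) it has a convex block basis $(y_k)$ equivalent to the summing basis. The series $y_1-y_2+y_3-\cdots$ has bounded partial sums. Since $(b_j)$ is basic, so does its expansion $\sum c_jb_j$. But at the ends of the blocks, $\sum_{j\le n}c_j$ is alternately $1$ and $0$. So $(b_j)$ is not strongly summing. ∎

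**Remark.** Rosenthal's real-variable form of the theorem [R1, Theorem 1.8] can be read off from (b). Let $\Omega$ be a compact metric space, and let $(g_n)$ be a bounded sequence in $C(\Omega)$ converging pointwise to a discontinuous function $g$. By dominated convergence, $(g_n)$ is weak-Cauchy, and it is non-trivial because $g$ is discontinuous. If it has no strongly summing subsequence, then evaluating (b) at point masses gives
$$\operatorname{Re}g(\omega)=\sup_{a\in A_1}\operatorname{Re}a(\omega)-\sup_{a\in A_0}\operatorname{Re}a(\omega)\qquad(\omega\in\Omega).$$
This is a difference of bounded lower semicontinuous functions. Imaginary multiples of point masses give the same conclusion for $\operatorname{Im}g$. The results of [R1] and [AK] about the ordinal indices themselves are separate from the dichotomy and are not reproved here.
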